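\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\HFred}{\HF_{\mathrm{red}}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\HE}{\mathit{HE}}
\newcommand{\Wh}{\mathit{Wh}}
\newcommand{\CH}{\mathit{CH}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
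\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\inte}{int}

\title{Distinguishing slice $\R^4$'s with a vanishing cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eli, Hom, and Lidman proved that the simplest positive Casson handle turns every slice disk exterior of a nontrivial knot into an exotic $\R^4$, and that knot Floer homology distinguishes infinitely many of these manifolds. We give a short proof. After one blow-up, each stage of the Casson handle beyond the first embeds in a composite of the standard cobordisms from $0$- to $1$-surgery and from $1$- to $2$-surgery on a slice knot. This forces the maps defining end Floer homology to be injective.
\end{abstract}

\maketitle

\section{Introduction}

Euclidean space has only one smooth structure, except in dimension four. There the work of Freedman \cite{Fre} and Donaldson \cite{Don} yields \emph{exotic $\R^4$'s}, which are homeomorphic to $\R^4$ without being diffeomorphic to it. Among the most concrete candidates are the \emph{slice $\R^4$'s}. To build one, take the exterior of a smooth slice disk in $B^4$, attach a Casson handle along the $0$-framed meridian, and pass to the interior.

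Eli, Hom, and Lidman showed that when the Casson handle is $\CH^+$, which has one positive double point in each stage, the result remembers part of the knot Floer homology of the slice knot. For a nontrivial slice knot $K$, let $\HFK_{\mathrm{red}}(K)$ be $\HFK(K)$ with one generator in Maslov and Alexander grading zero discarded. Let $M(K)$ be the largest Maslov grading in which $\HFK_{\mathrm{red}}(K)$ is nonzero. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{EHL}}]\label{thm:main}
Let $\cR$ and $\cR'$ be the slice $\R^4$'s built from $\CH^+$ and arbitrary slice disks for nontrivial knots $K$ and $K'$.
\begin{enumerate}
\item $\cR$ is an exotic $\R^4$, and it has no orientation-reversing self-diffeomorphism.
\item If $M(K)\neq M(K')$, then there is no diffeomorphism $\cR\to\cR'$, whether orientation-preserving or orientation-reversing.
\end{enumerate}
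\end{theorem}

\begin{corollary}[{\cite[Corollary 1.2]{EHL}}]\label{cor:main}
For odd $n\geq 3$, the slice $\R^4$'s built from $\CH^+$ and the knots $T_{2,n}\# T_{2,-n}$ are pairwise nondiffeomorphic.
\end{corollary}

\subsection{Background and context}
The following earlier work is closest to ours.

\begin{enumerate}
\item Bi\v{z}aca and Gompf \cite{BG} found the first exotic slice $\R^4$ built from $\CH^+$, by working inside elliptic surfaces. The construction of immersed surfaces from a section and a fishtail fiber, which we adapt in Lemma~\ref{lem:embed}, is classical in that setting; see \cite[Chapter 8]{GS} and \cite[Example 2.5]{Ben}.
\item Gadgil \cite{Gad} defined end Floer homology. He proved that it is nonzero, with twisted coefficients, for certain Stein Casson handles, by embedding their finite stages in closed symplectic manifolds.
\item Eli, Hom, and Lidman \cite{EHL} graded Gadgil's invariant and proved Theorem~\ref{thm:main}. We keep their exhaustion, their idea of using the top grading, and their use of Hedden's formula for Whitehead doubles \cite{Hed}. What we need of these is proved below, apart from Hedden's formula itself. For applications of their work, see \cite{EW, Shr}.
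\item Removing double points of one sign by blowing up is the stable diffeomorphism technique of \cite{BG}. Eli \cite{Eli} combined it with end Floer homology, and Proposition~\ref{prop:zero} is an instance of the same idea.
\end{enumerate}

\subsection{Overview of proof strategy}
The end of $\cR$ is a stack of cobordisms $W_i$ between $0$-surgeries on the iterated Whitehead doubles of $K$. The difficulty is to control the maps that they induce on $\HFred$. In \cite{EHL} this is done by computing the third term of an exact triangle, once for each orientation. That requires the full knot Floer complex of a Whitehead double, the complexes of two auxiliary knots in $0$-surgeries on the trefoil and the figure-eight knot, and the K\"unneth and mapping cone formulas in those manifolds.

We replace these computations by two embeddings. For $i\ge 1$, the cobordism $W_i$ embeds in a blow-up of
\[
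S^3_0(L)\longrightarrow S^3_1(L)\longrightarrow S^3_2(L),\qquad L=\Wh^i(K),
\]
where the two standard cobordisms are glued by a symmetry of $S^3_1(L)$. Both are injective on $\HFred$ because $L$ is slice, so $W_i$ is too. This embedding is the new ingredient. It gives injectivity in all gradings, whereas \cite{EHL} proves it in the top grading. With the opposite orientation, a blow-up of $W_i$ contains a separating $3$-sphere, so the map on $\HFred$ vanishes. It remains only to read off the top grading from Hedden's formula.

\subsection{Organization}
Section~\ref{sec:background} describes the exhaustion of $\cR$. Section~\ref{sec:HF} lists the standard properties of cobordism maps that we use, and Section~\ref{sec:end} defines the invariant. The two embeddings are in Section~\ref{sec:cobordism}. Section~\ref{sec:Wh} finds the top grading, and Section~\ref{sec:proofs} concludes.

All manifolds are smooth and oriented, and $\Wh$ denotes the untwisted Whitehead double with positive clasp. Floer homology has coefficients in $\F=\Z/2\Z$, and singular homology has coefficients in $\Z$.

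\section{Casson handles and exhaustions}\label{sec:background}

\subsection{Casson handles}
Write $k^\pm$ for a $2$-handle with one self-plumbing of sign $\pm$. Its framings are measured homologically, as follows. Let $V$ be a cobordism with incoming boundary $Y$, let $\mu\subset Y$ be a knot with a chosen $0$-framing, and let $\Delta\subset V$ be a properly immersed disk bounded by $\mu$. Then $\Delta\cdot\Delta$ is the algebraic intersection number of $\Delta$ with a perturbed copy whose boundary is the $0$-framed push-off of $\mu$. It depends only on $[\Delta]\in H_2(V,\mu)$, and it equals $n$ for the core of an $n$-framed $2$-handle.

We use the two standard descriptions of a self-plumbed handle; see \cite{Cas} and \cite[Section 6.1]{GS}.

\begin{enumerate}
\item[(K1)] If $\Delta$ has exactly one double point, of sign $\pm$, then a regular neighborhood of $Y\cup\Delta$ is $Y\times I$ with $k^\pm$ attached along $\mu$ with framing $\Delta\cdot\Delta$. If $\Delta$ is embedded, the same holds with an ordinary $2$-handle.
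\item[(K2)] The handle $k^+$ is obtained from an ordinary $2$-handle with the same framed attaching circle by deleting a neighborhood of a properly embedded disk. This is the standard disk bounded by the Whitehead double of the belt circle.
\end{enumerate}

To form $\CH^+$, attach a second copy of $k^+$ along the $0$-framed meridian of the disk in (K2), continue indefinitely, and discard all boundary except the open attaching region. By \cite{Fre}, $\CH^+$ is homeomorphic to an open $2$-handle relative to that region. An ordinary $2$-handle on the meridian would restore $B^4$, so $\cR$ is homeomorphic to $\R^4$.

\subsection{The exhaustion}
Fix $K$ and $\cR$ as in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:exhaust}
There is a compact exhaustion $X_0\subset X_1\subset\cdots$ of $\cR$, with $X_i\subset\inte X_{i+1}$, such that:
\begin{enumerate}
\item $X_i$ is the exterior of a slice disk for $\Wh^i(K)$, so its boundary is $Y_i=S^3_0(\Wh^i(K))$;
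\item $W_i=X_{i+1}-\inte X_i$ is $Y_i\times I$ with $k^+$ attached along the $0$-framed meridian of $\Wh^i(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_i$ be the union of the given disk exterior and the first $i$ stages of $\CH^+$. Suppose inductively that $X_i$ is the exterior of a slice disk for $\Wh^i(K)$, and that the next stage is attached along the $0$-framed meridian. An ordinary $2$-handle attached there gives $B^4$, and its belt circle is $\Wh^i(K)$ with the Seifert framing. By (K2), attaching $k^+$ instead gives the exterior of a slice disk for $\Wh^{i+1}(K)$, and the following stage is again attached along the $0$-framed meridian. Finally, shrink the $X_i$ along successively thinner collars to make them nested in the interior.
\end{proof}

\section{Heegaard Floer preliminaries}\label{sec:HF}

We use $\HF^-$ completed over $\F[[U]]$, as in \cite[Section 2]{MO}, with the generator of $\HF^-(S^3)=\F[[U]]$ in grading $0$. Its $U$-torsion submodule is $\HFred$. The notation $[n]$ shifts gradings up by $n$, and $\F_{(n)}$ is a copy of $\F$ in grading $n$.

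A connected spin$^c$ cobordism $(W,\s)$ between connected $3$-manifolds induces an $\F[[U]]$-linear map $F_{W,\s}$ on $\HF^-$. These maps are diffeomorphism invariants, and a product induces the identity \cite{OS-tri, JTZ, Zem}. Put $F_W=\sum_\s F_{W,\s}$. We need five standard facts.

\begin{enumerate}
\item[(F1)] \emph{Composition} \cite[Theorem 3.4]{OS-tri}. If $W=W'\cup_Y W''$, then $F_{W'',\s''}\circ F_{W',\s'}$ is the sum of the $F_{W,\s}$ over all $\s$ restricting to $\s'$ and $\s''$. In particular $F_W=F_{W''}\circ F_{W'}$. If $H^1(W')\to H^1(Y)$ is onto, then $\s$ is determined by its restrictions, by Mayer--Vietoris, and so $F_{W,\s}=F_{W'',\s|W''}\circ F_{W',\s|W'}$.
\item[(F2)] \emph{Blow-up} \cite[Theorem 3.7]{OS-tri}. We have $F_{W,\s}=F_{W\#\CPb,\hat\s}$, where $\hat\s$ extends $\s$ and $c_1(\hat\s)$ evaluates to $\pm1$ on the exceptional sphere.
\item[(F3)] \emph{Grading} \cite[Theorem 7.1]{OS-tri}. If $c_1(\s)=0$, then $F_{W,\s}$ has degree $-(2\chi(W)+3\sigma(W))/4$.
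\item[(F4)] \emph{Vanishing} \cite[Lemma 8.2]{OS-tri}. A cobordism with $b_2^+>0$ induces zero on $\HF^\infty$. Since $\HF^-(S^3)$ injects into $\HF^\infty(S^3)$, the twice-punctured $\CP$ induces zero on $\HF^-(S^3)$.
\item[(F5)] \emph{Surgery triangle} \cite[Section 9]{OS-prop}, \cite[Section 3]{OS-abs}, \cite[Section 2]{MO}. For a knot $L\subset S^3$ and $n\in\Z$ there is an exact sequence
\[
\cdots\to\HF^-(S^3)\xrightarrow{f_n}\HF^-(S^3_n(L))\xrightarrow{g_n}\HF^-(S^3_{n+1}(L))\to\HF^-(S^3)\to\cdots.
\]
Here $f_n$ is the map of the $n$-framed $2$-handle on $L$, and $g_n$ is the map of the $(-1)$-framed $2$-handle on a meridian of $L$, each summed over all spin$^c$ structures.
\end{enumerate}

\section{End Floer homology}\label{sec:end}

We need only a special case of the invariant of \cite{Gad}, with the grading of \cite{EHL}. Call a compact $4$-manifold $X$ a \emph{homology circle} if $H_*(X)\cong H_*(S^1)$. Slice disk exteriors are examples. The boundary of a homology circle is connected, since $H_1(X,\partial X)\cong H^3(X)=0$. Since $H^2(X)=0$, there is a unique spin$^c$ structure on $X$, and we write $\s_0$ for its restriction to $\partial X$.

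\begin{lemma}\label{lem:circles}
Let $X\subset\inte X'$ be homology circles, and let $W=X'-\inte X$.
\begin{enumerate}
\item\label{it:onto} The restriction $H^1(W)\to H^1(\partial X')$ is onto.
\item\label{it:unique} The spin$^c$ structure $\s_0$ on $\partial X$ extends uniquely over $W$, and $F_W$ restricts to a grading-preserving map $\HFred(\partial X,\s_0)\to\HFred(\partial X',\s_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $H^1(X')\to H^1(\partial X')$ factors through $H^1(W)$, and it is onto because $H^2(X',\partial X')\cong H_2(X')=0$. This proves (1).

Since $H^2(X')=0$, Mayer--Vietoris shows that $H^2(W)\to H^2(\partial X)$ is injective. So the only extension of $\s_0$ is the restriction of the spin$^c$ structure on $X'$, which has $c_1=0$. By additivity $\chi(W)=\sigma(W)=0$, and (2) follows from (F3).
\end{proof}

\begin{definition}
Let $N$ be an open $4$-manifold that can be exhausted by homology circles. Its \emph{end Floer homology} is the graded vector space
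\[
\HE(N)=\varinjlim_X\ \HFred(\partial X,\s_0).
\]
The limit runs over all homology circles $X\subset N$, directed by the relation $X\subset\inte X'$, with the maps of Lemma~\ref{lem:circles}.
\end{definition}

These maps form a direct system by (F1). No choices are involved, so $\HE(N)$ is invariant under orientation-preserving diffeomorphisms. Any exhaustion by homology circles is cofinal and therefore computes it.

\section{The cobordism maps}\label{sec:cobordism}

\subsection{Positive double points}
The following theorem is the heart of the proof.

\begin{theorem}\label{thm:inj}
For every $i\geq1$, the map $F_{W_i}$ is injective on $\HFred(Y_i,\s_0)$.
\end{theorem}

Fix $i\geq 1$ and put $L=\Wh^i(K)$. Let $B_1\cup B_2$ be the untwisted Bing double of $\Wh^{i-1}(K)$, with meridians $\mu_1$ and $\mu_2$. Write $B(p,q)$ for the result of $p$-surgery on $B_1$ and $q$-surgery on $B_2$. The two components are unknots with linking number zero, and an isotopy exchanges them. Blowing down either one with framing $+1$ turns the other into $L$, without changing its framing or its framed meridian. In particular $Y_i=B(0,1)$, and $W_i$ is formed by attaching $k^+$ along $\mu_1$ with framing $0$.

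Let $V$ be the cobordism obtained from $Y_i\times[0,1]$ by attaching $(-1)$-framed $2$-handles along $\mu_1$ and $\mu_2$. Taking the handles in this order splits $V$ as
\begin{equation}\label{eq:V}
B(0,1)\longrightarrow B(1,1)\longrightarrow B(1,2).
\end{equation}
Blowing down $B_2$ identifies the first cobordism with the one inducing $g_0$ for $L$ in (F5). Blowing down $B_1$ identifies the second with the one inducing $g_1$ for $L$. The two resulting identifications of $B(1,1)$ with $S^3_1(L)$ need not agree, but this has no effect on injectivity.

\begin{lemma}\label{lem:embed}
There is a cobordism $Z$ from $Y_{i+1}$ to $B(1,2)$ such that $V\#\CPb\cong W_i\cup Z$, relative to $Y_i$.
\end{lemma}

\begin{proof}
By (K1), it suffices to find an immersed disk in $V\#\CPb$ that is bounded by $\mu_1\times\{0\}$, has exactly one double point, which is positive, and has self-intersection number $0$.

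The unknot $B_1$ bounds a disk meeting $B_2$ in two points of opposite sign. Tubing along an arc of $B_2$ gives a genus one Seifert surface for $B_1$ that misses $B_2$. It caps off to a torus $T\subset B(0,1)$ that meets $\mu_1$ transversely in one point. We may take $\mu_2$ to be a cross-section of the tube. Then $\mu_2$ is a nonseparating curve on $T$, and the framing it gets from $T$ is the $0$-framing. Place $T$ at level $\frac12$ of $Y_i\times[0,1]$, and extend the cores of the two handles to disjoint embedded disks
\[
D_1=(\mu_1\times[0,1])\cup\text{core},\qquad D_2=(\mu_2\times[\tfrac12,1])\cup\text{core}.
\]
We have $T\cdot T=0$ and $D_1\cdot D_1=-1$. Orient $T$ so that $D_1\cdot T=1$.

The disk $D_2$ exhibits $\mu_2$ as a vanishing cycle: it meets $T$ only along its boundary, and it has framing $-1$ relative to $T$. Thus a normal field to $\mu_2$ in $T$ extends to a normal field $\xi$ on $D_2$ with a single transverse zero, of sign $-1$. Remove an annular neighborhood of $\mu_2$ from $T$, and glue in the push-offs of $D_2$ along $\xi$ and $-\xi$. The result is an immersed sphere $S$ homologous to $T$, the fishtail. The two push-offs meet once, at the zero of $\xi$. They are oppositely oriented in $S$, so this is a \emph{positive} double point, and it is the only one.

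The sphere $S$ meets $D_1$ in a single point. Smoothing that intersection gives an immersed disk $\Delta$ with one positive double point and
\[
\Delta\cdot\Delta=D_1\cdot D_1+2\,D_1\cdot T+T\cdot T=-1+2+0=1.
\]
Blowing up a nonsingular point of $\Delta$ lowers this number to $0$.
\end{proof}

\begin{lemma}\label{lem:slice}
For any slice knot $L$, the map $g_0$ restricts to an isomorphism $\HFred(S^3_0(L))\to\HFred(S^3_1(L))$, and the map $g_1$ is injective.
\end{lemma}

\begin{proof}
A neighborhood of a slice disk in one hemisphere of $S^4$ is a $0$-framed $2$-handle attached to the other hemisphere. Hence the cobordism inducing $f_0$ can be followed by a second cobordism to give $S^3\times I$. By (F1), $f_0$ has a left inverse. So (F5) becomes a split short exact sequence
\[
0\to\F[[U]]\to\HF^-(S^3_0(L))\xrightarrow{g_0}\HF^-(S^3_1(L))\to0,
\]
and $g_0$ is an isomorphism on torsion submodules.

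In the trace of $+1$-surgery, the slice disk and the core of the handle form an embedded sphere of square $+1$. Hence the cobordism inducing $f_1$ has a $\CP$ connected summand. By (F1) and (F4), $f_1=0$, so $g_1$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
Suppose that $x\in\HFred(Y_i,\s_0)$ satisfies $F_{W_i}(x)=0$. Let $\ft$ be any spin$^c$ structure on $V$ extending $\s_0$. By (F2), Lemma~\ref{lem:embed}, and (F1), whose hypothesis holds by Lemma~\ref{lem:circles}\eqref{it:onto},
\[
F_{V,\ft}(x)=F_{V\#\CPb,\hat\ft}(x)=F_{Z,\hat\ft|Z}\bigl(F_{W_i,\hat\ft|W_i}(x)\bigr).
\]
By Lemma~\ref{lem:circles}\eqref{it:unique}, the inner term is $F_{W_i}(x)=0$. Summing over $\ft$ gives $F_V(x)=0$. But $F_V$ is injective on $\HFred$, by \eqref{eq:V} and Lemma~\ref{lem:slice}. Hence $x=0$.
\end{proof}

\subsection{Negative double points}
Reversing the orientation of $W_i$ gives a cobordism $\overline{W_i}$ from $-Y_i$ to $-Y_{i+1}$, in which $k^+$ is replaced by $k^-$.

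\begin{proposition}\label{prop:zero}
For every $i\geq 0$, the map $F_{\overline{W_i}}$ vanishes on $\HFred(-Y_i)$.
\end{proposition}

\begin{proof}
Blow up the negative double point of the core of $k^-$. The two sheets become disjoint and meet the exceptional sphere with opposite signs, so the homology class of the disk is unchanged. The meridian therefore bounds an embedded disk of self-intersection $0$ in $\overline{W_i}\#\CPb$. By (K1), a neighborhood of $-Y_i$ and this disk is the $2$-handle cobordism that undoes the $0$-surgery, and its outgoing boundary is $S^3$. By (F2) and (F1), each $F_{\overline{W_i},\s}$ factors through $\HF^-(S^3)$, which has no torsion.
\end{proof}

\section{Whitehead doubles}\label{sec:Wh}

We now locate the top grading of the groups in the direct system.

\begin{proposition}\label{prop:top}
For every $i\geq1$, the group $\HFred(Y_i,\s_0)$ is nonzero, and its top grading is $M(K)-\frac12$.
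\end{proposition}

This follows from two lemmas. The first is a routine case of the large surgery formula.

\begin{lemma}\label{lem:genusone}
If $L$ is a slice knot of genus one, then $\HFred(S^3_0(L),\s_0)\cong\HFK(L,1)[-\frac12]$.
\end{lemma}

\begin{proof}
Let $C$ be a reduced model of the knot Floer complex $\mathit{CFK}^\infty(L)$, completed with respect to $U$. Then $C\{i\leq0\}$ computes $\HF^-(S^3)$. Since $1\geq 2g(L)-1$, the large surgery formula \cite{OS-knots, OS-int, MO} says that the subcomplex $A=C\{i\leq0,\ j\leq0\}$ computes $\HF^-(S^3_1(L))$ as a graded module. As $C$ is supported where $|i-j|\leq1$, the quotient $C\{i\le0\}/A$ is $C\{i=0,\ j=1\}=\HFK(L,1)$.

Because $L$ is slice, $S^3_1(L)$ bounds a homology ball, and so its $d$-invariant is zero \cite{OS-abs}. That is, $H_*(A)$ is the sum of its torsion and a copy of $\F[[U]]$ generated in grading $0$. The map $H_*(A)\to\HF^-(S^3)$ preserves gradings and has finite-dimensional cokernel. It is therefore onto, and its kernel is the torsion submodule. The long exact sequence of the pair gives $\HFred(S^3_1(L))\cong\HFK(L,1)[-1]$.

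A torus generates $H_2(S^3_0(L))$, so the Floer homology of $S^3_0(L)$ is supported in $\s_0$ by the adjunction inequality \cite[Theorem 7.1]{OS-prop}. The cobordism inducing $g_0$ has $\chi=1$ and $\sigma=0$. Its handle is attached along a generator of $H_1$, so $\s_0$ has a unique extension, and that extension has $c_1=0$. By (F3), the isomorphism $g_0$ of Lemma~\ref{lem:slice} has degree $-\frac12$.
\end{proof}

The second lemma uses Hedden's formula. Let $\cF(J,s)$ be the subcomplex of $\widehat{\mathit{CF}}(S^3)$ of Alexander filtration at most $s$ determined by a knot $J$.

\begin{theorem}[{\cite[Theorem 1.2]{Hed}}]\label{thm:hedden}
Let $J$ be a knot of genus $g$ with $\tau(J)=0$, and put $H=\bigoplus_{s=-g}^gH_*(\cF(J,s))$. As graded vector spaces,
\begin{align*}
\HFK(\Wh(J),\pm1)\oplus\F^{2g+2}_{(\pm1)}&\cong H^{\oplus2}[\pm1],\\
\HFK(\Wh(J),0)\oplus\F^{4g+3}_{(0)}&\cong H^{\oplus4}.
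\end{align*}
\end{theorem}

We unwind this formula as in \cite[Section 6]{EHL}, but we need only the graded groups.

\begin{lemma}\label{lem:double}
Let $J$ be a nontrivial slice knot. Then $\Wh(J)$ is a slice knot of genus one, and both $M(\Wh(J))$ and the top grading of $\HFK(\Wh(J),1)$ equal $M(J)$.
\end{lemma}

\begin{proof}
The double is slice and has genus at most one. Since $\tau(J)=0$, a reduced model of the filtered complex of $J$ has a filtered basis $x,y_1,z_1,\dots,y_r,z_r$ with $\partial y_j=z_j$, where $x$ is a cycle in Maslov and Alexander grading zero. Write $A(\cdot)$ for the Alexander grading, so that $d_j=A(y_j)-A(z_j)\geq1$. We have $r\geq1$, because $\HFK$ detects the genus \cite{OS-genus}. By definition, $M(J)=\max_j\gr(y_j)$.

A basis of $H_*(\cF(J,s))$ consists of the $z_j$ with $A(z_j)\leq s<A(y_j)$, together with $x$ if $s\geq0$. Hence $H=\F^{g+1}_{(0)}\oplus G$, where $G=\bigoplus_j\F^{d_j}_{(\gr(y_j)-1)}$ is nonzero with top grading $M(J)-1$. Theorem~\ref{thm:hedden} now reads
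\[
\HFK(\Wh(J),\pm1)\cong G^{\oplus2}[\pm1],\qquad \HFK(\Wh(J),0)\cong\F_{(0)}\oplus G^{\oplus4}.
\]
So $\Wh(J)$ is nontrivial, and both top gradings equal $M(J)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:top}]
By Lemma~\ref{lem:double} and induction, $\Wh^i(K)$ is a slice knot of genus one, and $\HFK(\Wh^i(K),1)$ has top grading $M(K)$. Now apply Lemma~\ref{lem:genusone}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the exhaustion $X_1\subset X_2\subset\cdots$ of Lemma~\ref{lem:exhaust} to compute end Floer homology. The maps in the direct system preserve gradings and are injective by Theorem~\ref{thm:inj}. So Proposition~\ref{prop:top} shows that
\[
\HE(\cR)\neq0,\quad\text{with top grading }M(K)-\tfrac12.
\]
With the opposite orientation all the maps vanish, by Proposition~\ref{prop:zero}, and so
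\[
\HE(\overline{\cR})=0.
\]

Thus $\cR$ has no orientation-reversing self-diffeomorphism. The standard $\R^4$ has one, and $\cR$ is homeomorphic to $\R^4$, so $\cR$ is exotic. This proves (1).

An orientation-reversing diffeomorphism $\cR\to\cR'$ would give $\HE(\cR)\cong\HE(\overline{\cR'})=0$, which is false. An orientation-preserving one would give a graded isomorphism $\HE(\cR)\cong\HE(\cR')$, and hence $M(K)=M(K')$. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The knot $T_{2,n}\#T_{2,-n}$ is slice and alternating, with signature zero and genus $n-1$. Its Maslov and Alexander gradings therefore agree \cite{OS-alt}, and so $M(T_{2,n}\#T_{2,-n})=n-1$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:inj} determines the whole graded vector space $\HE(\cR)$. If $J$ has genus one in the proof of Lemma~\ref{lem:double}, then the levels $s=0$ and $s=-1$ contribute $\HFK(J,1)[-1]$ and $\HFK(J,-1)\cong\HFK(J,1)[-2]$ to $G$. Hence
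\[
\HFK(\Wh(J),1)\cong\HFK(J,1)\otimes\bigl(\F^2_{(0)}\oplus\F^2_{(-1)}\bigr).
\]
It follows that $\HE(\cR)$ has countably infinite dimension in grading $M(K)-\frac12-m$ for each integer $m\geq0$, and vanishes in all other gradings. To compare with \cite{EHL}, where $\HF^+$ is used and $b_1/2$ is subtracted, lower our gradings by $\frac32$.
\end{remark}

\begin{thebibliography}{OS04c}

\bibitem[Ben16]{Ben} J.~Bennett, \emph{Exotic smoothings via large $\R^4$'s in Stein surfaces}, Algebr. Geom. Topol. \textbf{16} (2016); arXiv:1410.6454.

\bibitem[BG96]{BG} \v{Z}.~Bi\v{z}aca and R.~Gompf, \emph{Elliptic surfaces and some simple exotic $\R^4$'s}, J. Differential Geom. \textbf{43} (1996).

\bibitem[Cas86]{Cas} A.~Casson, \emph{Three lectures on new infinite constructions in $4$-dimensional manifolds}, in: \`A la recherche de la topologie perdue, Progr. Math. \textbf{62}, Birkh\"auser, 1986.

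\bibitem[Don83]{Don} S.~Donaldson, \emph{An application of gauge theory to four-dimensional topology}, J. Differential Geom. \textbf{18} (1983).

\bibitem[Eli26]{Eli} S.~Eli, \emph{Irreducible proper $2$-knots from exotic open $2$-handles}, arXiv:2607.19481.

\bibitem[EHL26]{EHL} S.~Eli, J.~Hom, and T.~Lidman, \emph{Distinguishing exotic $\R^4$'s with Heegaard Floer homology}, arXiv:2601.08767.

\bibitem[EW26]{EW} S.~Eli and S.~Wan, \emph{Exotic $\R^4$'s, RBG links, and end Floer homology}, arXiv:2607.07936.

\bibitem[Fre82]{Fre} M.~Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982).

\bibitem[Gad10]{Gad} S.~Gadgil, \emph{Open manifolds, Ozsv\'ath--Szab\'o invariants and exotic $\R^4$'s}, Expo. Math. \textbf{28} (2010); arXiv:math/0408379.

\bibitem[GS99]{GS} R.~Gompf and A.~Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. \textbf{20}, Amer. Math. Soc., 1999.

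\bibitem[Hed07]{Hed} M.~Hedden, \emph{Knot Floer homology of Whitehead doubles}, Geom. Topol. \textbf{11} (2007).

\bibitem[JTZ21]{JTZ} A.~Juh\'asz, D.~Thurston, and I.~Zemke, \emph{Naturality and mapping class groups in Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{273} (2021).

\bibitem[MO10]{MO} C.~Manolescu and P.~Ozsv\'ath, \emph{Heegaard Floer homology and integer surgeries on links}, arXiv:1011.1317.

\bibitem[OS03a]{OS-abs} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003).

\bibitem[OS03b]{OS-alt} \bysame, \emph{Heegaard Floer homology and alternating knots}, Geom. Topol. \textbf{7} (2003).

\bibitem[OS04a]{OS-genus} \bysame, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004).

\bibitem[OS04b]{OS-knots} \bysame, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004).

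\bibitem[OS04c]{OS-prop} \bysame, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004).

\bibitem[OS06]{OS-tri} \bysame, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006).

\bibitem[OS08]{OS-int} \bysame, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. \textbf{8} (2008).

\bibitem[Shr26]{Shr} S.~Shrivastava, \emph{Kirby diagrams for an infinite family of exotic $\R^4$'s}, arXiv:2604.07684.

\bibitem[Zem15]{Zem} I.~Zemke, \emph{Graph cobordisms and Heegaard Floer homology}, arXiv:1512.01184.

\end{thebibliography}

\end{document}
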